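\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\parskip \smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\FF{\mathscr{F}}
\def\GG{\mathscr{G}}
\def\SS{\mathscr{S}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\bf Limit theorems for random directed graphs\\ down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integers $i<j$ are joined by a directed edge with probability $p_{j-i}$, where
$p_k\sim\beta k^{-s}$. For every exponent $s$ we show that the longest path grows linearly
if and only if the graph percolates, and we find its limit law in all such cases,
critical ones included. For $s<2$ the limit is Brownian motion. For $s=2$ it is a
spectrally negative stable process of index $\min(2,\beta\theta^2)$, where $\theta$ is the
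percolation probability. On a slab, the limit is the last passage functional of independent
copies of this process. In the Gaussian case this gives the largest eigenvalue of a GUE
matrix.
\end{abstract}

\section{Introduction}
Take the integers as vertices and, independently for all $i<j$, draw an edge from $i$ to $j$
with probability $p_{j-i}$. Let $L[a,b]$ be the number of edges of a longest path inside
$[a,b]$. By subadditivity, $L[0,n]/n$ converges a.s.\ to a constant $C$. We ask when $C$ is
positive, and how $L[0,n]$ fluctuates.

Denisov, Foss and Konstantopoulos \cite{DFK} obtained linear growth and a functional central
limit theorem under the respective conditions
\begin{equation}\label{dfk}
\sum_k(1-p_1)\cdots(1-p_k)<\infty,\qquad \sum_k k(1-p_1)\cdots(1-p_k)<\infty .
\end{equation}
They cut the graph at vertices that are connected to every other vertex. For $p_k\sim\beta k^{-s}$,
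either condition forces $s\le1$. When $s>1$ the graph has isolated vertices, so there is
nowhere to cut. Yet infinite paths can exist for all $s\le2$ \cite{NS,MSV}.

We treat the whole range. Suppose that $0<p_k<1$ and $p_k\sim\beta k^{-s}$, and let
$\theta$ be the probability that infinitely many vertices are reachable from $0$.
Our first result (Theorem \ref{linear}) is
\[
C>0\iff\theta>0 .
\]
Suppose next that $\theta>0$, and put
\[
\alpha=\infty\quad\text{if }s<2,\qquad\qquad \alpha=\beta\theta^2\quad\text{if }s=2 .
\]
Then $\alpha\ge1$, and our second result (Theorem \ref{limit}) is
\[
\frac{L[0,nt]-C_n\,nt}{a_n}\Rightarrow Z(t),\qquad a_n=n^{1/\min(\alpha,2)+o(1)} .
\]
Here $Z$ is a Brownian motion if $\alpha\ge2$, and a spectrally negative $\alpha$-stable
L\'evy process if $\alpha<2$. The centring $C_n$ equals $C$ unless $\alpha=1$.
Thus the central limit theorem holds far beyond \eqref{dfk}, and in the percolating phase it
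fails exactly when $s=2$ and $\beta\theta^2<2$. The index depends, through $\theta$, on every
one of the $p_k$. The third result (Theorem \ref{slab}) is the corresponding limit theorem for
the slab and cylinder graphs of \cite{DFK}.

The proof has three parts. In Sections \ref{skel} and \ref{regen} we use as skeleton the set of
vertices that lie on every longest path of every interval containing them. With no assumption
on the decay of $p_k$, this set is a renewal process of positive rate as soon as $C>0$.
In Section \ref{dens} we show that an infinite cluster a.s.\ has density $\theta$, which
yields $C>0$. In Sections \ref{brid} and \ref{tails} we show that a long renewal cycle is caused by
a single local obstruction, which the longest path must jump over. For $s=2$, the number of
usable jumps with span between $t$ and $bt$ is nearly Poisson with mean $\beta\theta^2\log b$.
This is the origin of the index. The limit theorems follow in Sections \ref{lims} and \ref{slabs}.

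For constant $p_k$ the model is the Barak--Erd\H os graph \cite{BE}; see \cite{FKMR} for a
survey. We follow \cite{DFK} in reducing the problem to renewal theory, and the functional in
Theorem \ref{slab} is theirs. Renewal points defined through optimal paths were used by Foss,
Martin and Schmidt \cite{FMS} for weighted edges, but those points must still be connected to
all other vertices. Regeneration at pivotal vertices also appears in first-passage percolation with
random weights on the line \cite{DK,CD}, where \cite{CD} obtains stable limits.

The quantity $\beta\theta^2$, and the count of usable edges over a point that produces it, are
due to Aizenman and Newman \cite{AN}; see also \cite{DGT}. Imbrie and Newman \cite{IN} found
continuously varying correlation exponents in the undirected inverse-square model. Lemma
\ref{growth} below is a renormalisation in the spirit of \cite{NS}, and Lemma \ref{full} uses a
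restart argument of the kind found in \cite{DUR}. We know of no earlier limit law for longest
paths in the percolating phase when $\sum p_k<\infty$.

\section{The line model}
Let $G$ be the graph and $G(J)$, or $G[a,b]$, its restriction to an interval. Intervals consist
of integers, and real endpoints are rounded. We write $x\leadsto y$ if $x=y$ or there is a path from
$x$ to $y$. The law of $G$ is invariant under reflection (with edges reversed) and mixing under
translations. Put
\[
D^+(x)=\{y:x\leadsto y\},\quad D^-(x)=\{y:y\leadsto x\},\quad R^\pm=\{x:|D^\pm(x)|=\infty\},
\]
and let $\xi(x)=\sup D^+(x)-x$. We abbreviate $D=D^+(0)$ and $\xi=\xi(0)$, so that
$\theta=\P(\xi=\infty)$. The sets $R^+$ and $R^-$ have density $\theta$. Their intersection
has density $\theta^2$, since $\{0\in R^+\}$ and $\{0\in R^-\}$ are independent.

We use three conditions. The first is assumed throughout.
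\begin{itemize}
\item[{\sf [H1]}] $p_1>0$, and $p_k<1$ for all $k$.
\item[{\sf [H2]}] For some $s\in[0,2]$, $k^sp_k$ is bounded away from $0$ and $\infty$.
\item[{\sf [H3]}] The limit $\beta=\lim k^2p_k$ exists in $(0,\infty]$.
\end{itemize}
From now on $\beta$ denotes this limit, and $\alpha:=\beta\theta^2$ when $\theta>0$.
The sequences of the introduction satisfy all three conditions if $s\le2$. If $s>2$ then
$\sum kp_k<\infty$, so a positive density of half-integers is crossed by no edge, and
$\theta=C=0$ (see Theorem \ref{pivots}).

A path contains at most one endpoint of a missing edge $(x,x+1)$, so $C<1$. Splitting $[0,n]$
into blocks of a large fixed length bounds $L[0,n]$ by a sum of bounded i.i.d.\ variables. Hence,
for each $\epsilon>0$ and all large $n$,
\begin{equation}\label{ld}
\P\big(L[0,n]>(C+\epsilon)n\big)\le e^{-c(\epsilon)n}.
\end{equation}
The letters $c,c',c_K$ denote positive constants that may change from line to line.

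Let $\FF_t$ be generated by the edges with both endpoints in $(-\infty,t]$, and $\GG_t$ by
those with left endpoint in $(-\infty,t]$.

\begin{lemma}\label{fresh}
Let $E_0$ be an event of positive probability determined by $G[0,\infty)$, and $E_y$ its
translate. Almost surely on $\{0\in R^+\}$, the event $E_y$ occurs for some $y\in D$.
\end{lemma}
\begin{proof}
Given $\FF_t$, the event in question has probability at least $\P(E_0)$ whenever $t\in D$.
Apply L\'evy's zero--one law.
\end{proof}

\section{The skeleton}\label{skel}
For $-\infty\le a\le x\le b\le\infty$ define
\begin{align*}
A^+_{x,b}&=\{\text{for each integer $z\in[x,b]$, every longest path of $G[x,z]$ starts at $x$}\},\\
A^-_{a,x}&=\{\text{for each integer $z\in[a,x]$, every longest path of $G[z,x]$ ends at $x$}\}.
\end{align*}
We call $x$ a {\em pivot} of $[a,b]$ if both events occur. It is then a pivot of every
subinterval containing it. The {\em skeleton} $\SS$ is the set of pivots of $\Z$. It contains
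the skeleton of \cite{DFK}, and its rate is
\[
\lambda:=\P(0\in\SS)=\P(A^+_{0,\infty})^2 .
\]
Vertices $x<y$ are {\em linked} if both are pivots of $[x,y]$. In that case $x\leadsto y$.

\begin{lemma}\label{det}
(i) If $x$ is a pivot of a finite interval $[a,b]$, then $L[a,b]=L[a,x]+L[x,b]$.
A path in $G[a,b]$ that misses $k$ pivots of $[a,b]$ has length at most $L[a,b]-k$.

(ii) If $x<y$ are linked, then $A^+_{y,b}$ implies $A^+_{x,b}$, and $A^-_{a,x}$ implies $A^-_{a,y}$.
\end{lemma}
\begin{proof}
(i) Let $\Lambda=L+1$ count vertices, with $\Lambda(\varnothing)=0$. For a pivot $x$ we have
$\Lambda[a,x]=\Lambda[a,x-1]+1$ and $\Lambda[x,b]=1+\Lambda[x+1,b]$. Joining two longest paths
at $x$ gives $\Lambda[a,b]\ge\Lambda[a,x-1]+1+\Lambda[x+1,b]$, and the opposite inequality
always holds. This proves additivity. By induction, $\Lambda[a,b]$ equals $k$ plus the sum of
$\Lambda$ over the intervals that remain when $k$ pivots are deleted. That sum bounds the number of
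vertices of a path missing these pivots.

(ii) Let $y<z\le b$. Then $y$ is a pivot of $[x,z]$. By (i), a longest path of $G[x,z]$ begins
with a longest path of $G[x,y]$, and so starts at $x$. The other claim is symmetric.
\end{proof}

\begin{theorem}\label{pivots}
We have $\lambda>0$ if and only if $C>0$. In that case $\theta>0$.
\end{theorem}
\begin{proof}
Any two points of $\SS$ are linked, so $C\ge\lambda$ and $\theta\ge\lambda$. Now let $C>0$ and put
$c=C/2$. Let $T_k(y)$ be the maximum length of a path in $G[y-k,y]$ ending at $y$.

Take a longest path $\pi$ of $G[1,n]$. The sequence $|\pi\cap[1,t]|-ct$, $0\le t\le n$, has
increments at most $1$, so it has at least $L[1,n]-cn$ strict record times $y\ge1$. Each of them
lies on $\pi$ and satisfies $T_k(y)\ge ck-1$ for all $k\le y$. Taking expectations and letting
$n\to\infty$, we get
\[
\P\big(T_k(0)\ge ck-1\text{ for all }k\big)\ge C-c>0 .
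\]
By the reflection of Lemma \ref{fresh}, a.s.\ every $y\in R^-$ has $\liminf_k T_k(y)/k\ge c$.

Call $y$ {\em exceptional} if it ends a path of length $m$ and $T_k(y)<ck/2$ for some $k\ge m$.
As $m\to\infty$ this event decreases to a null set. Fix $m$ so that the exceptional vertices have
density less than $c/4$.

Let $y_0<y_1<\cdots$ be a longest path of $G[0,b]$. By optimality $T_{y_i}(y_i)=i$, so $y_i$ is
exceptional whenever $i\ge m$ and $y_i>2i/c$. Let $j$ be the least index $\ge m$ with
$y_j\le2j/c$. Then $[0,2j/c]$ contains at least $j-m$ exceptional vertices. By the density bound,
$j$, and hence $y_0$, is at most a finite random variable not depending on $b$ or the path.
If there is no such $j$, then $[0,b]$ contains at least $L[0,b]-m$ exceptional vertices, which is
possible for only finitely many $b$.

Hence, for some $M$, the event $\{L[0,b]>L[M+1,b]\text{ for all }b>M\}$ has positive probability.
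It is preserved if we add the edges $(i,i+1)$, $0\le i<M$. After this addition every longest path of
every $G[0,b]$ starts in $[0,M]$, and therefore at $0$. So $\P(A^+_{0,\infty})>0$.
\end{proof}

\section{Regenerative structure}\label{regen}
Assume $C>0$ and list $\SS$ as $\cdots<\Gamma_0\le0<\Gamma_1<\cdots$. The graphs
$G[\Gamma_i,\Gamma_{i+1}]$, translated to start at $0$, are the {\em cycles}. Call an interval
{\em primitive} if its pivots are exactly its two endpoints.

\begin{lemma}\label{cycles}
The cycles with $i\ge1$ are i.i.d. Writing $\P^\circ$ for their law and $\tau$ for the length of
a cycle,
\[
\P^\circ(\tau=n,\ \text{cycle}\in\cdot\,)=\P([0,n]\text{ is primitive},\ G[0,n]\in\cdot\,),
\qquad \E^\circ\tau=1/\lambda .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{det}(ii), the event that $x_0<\dots<x_k$ are consecutive points of $\SS$ equals
\[
A^-_{-\infty,x_0}\cap\bigcap_{i=1}^k\{[x_{i-1},x_i]\text{ is primitive}\}\cap A^+_{x_k,\infty}.
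\]
On this event the points of $\SS$ below $x_0$ are the pivots of $(-\infty,x_0]$. The displayed
factors depend on disjoint sets of edges, and the probability of the last one does not depend on
$x_k$. This gives the law of the cycles. The mean follows from the law of large numbers.
\end{proof}

The {\em deficit} of a cycle is $Y=C\tau-L[0,\tau]$. We have $|Y|\le\tau$, and $\E^\circ Y=0$ by
additivity and the law of large numbers. Also $Y$ is not degenerate, because $Y=C-1<0$ on
$\{\tau=1\}$, which has probability $p_1$.

Let $R^+_m$ be the set of $v$ such that, for every $b\ge v$, some path of $G[v,b]$ starting at $v$
has length at least $L[v,b]-m$. Define $R^-_m$ by reflection. Clearly $R^\pm_m\subset R^\pm$ a.s.

\begin{lemma}\label{loss}
As $m\to\infty$,
$\displaystyle\sup_{S\subset\Z}\P(S\cap R^+\ne\varnothing,\ S\cap R^+_m=\varnothing)\to0$.
\end{lemma}
\begin{proof}
If $0\leadsto y$ and $A^+_{y,\infty}$ occurs, then $0\in R^+_y$. So Lemma \ref{fresh} gives
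$\P(0\in R^+\setminus R^+_m)\to0$. For any $k$, consider $S$ itself if $|S|\le k$, and a
$k$-element subset otherwise. This bounds the supremum by
\[
k\,\P(0\in R^+\setminus R_m^+)+\sup_{|S|=k}\P(S\cap R^+=\varnothing).
\]
The last term tends to $0$ as $k\to\infty$, by mixing and Chebyshev's inequality.
\end{proof}

\section{The density of an infinite cluster}\label{dens}
In this section we assume {\sf [H2]} and $\theta>0$, but not $C>0$. Our aim is to show that, for each
$\delta>0$, almost surely on $\{\xi=\infty\}$,
\begin{equation}\label{aim}
|D\cap[n,2n)|\ge(\theta-\delta)n\quad\text{for all large powers of two }n .
\end{equation}
For $s>1$ put $J_k=-\log(1-p_k)$, $\bar J_k=\sum_{i\ge k}J_i$ and
\[
X_t=\sum_{u\in D,\ u\le t}\bar J_{t-u+1},\qquad\text{so that}\qquad
\P(\xi\le t\mid\FF_t)=e^{-X_t}.
\]
By L\'evy's zero--one law,
\begin{equation}\label{press}
X_t\to\infty\quad\text{a.s.\ on }\{\xi=\infty\}.
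\end{equation}

\subsection{The case $s<2$}
Let $V_n=|D\cap[0,n)|$ and $\sigma=(s-1)^+<1$. Note that $p_k\ge ck^{-1-\sigma}$.

\begin{lemma}\label{growth}
For each $\gamma<1$, a.s.\ on $\{\xi=\infty\}$, we have $V_n\ge n^\gamma$ for all large $n$.
\end{lemma}
\begin{proof}
First, $V_n/n^\sigma\to\infty$ a.s.\ on $\{\xi=\infty\}$. This is obvious for $s\le1$. For
$s>1$ it follows from \eqref{press}, since $\sum_{t<n}X_t\le cV_nn^{2-s}$.

Fix $\gamma\in(\sigma,1)$ and $\epsilon\in(0,\theta/4)$. In this proof $w,n_0,n,m,k$ are powers of
two. Put $f(n)=wn_0^\sigma(n/n_0)^\gamma$, so that $f(m)\le wm^\sigma$ for $m\le n_0$. Given $w$,
choose $n_0\ge2w$ so that, with probability at least $\theta-\epsilon$, we have $V_m\ge f(m)$ for
all $m\in[n_0/2w,n_0]$.

Let $n\ge n_0$, and suppose that $\P(V_m\ge f(m))\ge\theta/2$ for all $m\in[n_0/2w,n]$. Let
$k=k(n)$ be the largest power of two not exceeding $f(n)/n^\sigma=w(n/n_0)^{\gamma-\sigma}$.
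Then $n/2k\ge n_0/2w$. Split $[n,2n)$ into $k$ equal blocks, and condition on a graph $G[0,n)$
with $V_n\ge f(n)$.

There are at least $n^{1+\sigma}/2$ possible edges from $D\cap[0,n)$ to the left half of a block,
so one of them is present with probability at least $c$. The first vertex so reached has, with
probability at least $\theta/2$, at least $f(n/2k)$ descendants in the block, itself included.
Different blocks are independent. So, except with probability $e^{-ck}$,
\[
V_{2n}\ge c'kf(n/2k)=c'k(4k)^{-\gamma}f(2n)\ge f(2n),
\]
provided $w$ is large. The constants do not depend on $w$ or $n_0$. Take $w$ so large that also
$\sum_{n\ge n_0}e^{-ck(n)}\le\epsilon$. By induction, with probability at least
$\theta-2\epsilon>\theta/2$, we have $V_m\ge f(m)$ for all $m\ge n_0/2w$. This event implies
$\xi=\infty$. Since $\epsilon$ and $\gamma$ are arbitrary and $V_n$ is monotone, the lemma follows.
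\end{proof}

\noindent{\em Proof of \eqref{aim} for $s<2$.}
Choose $\gamma,a<1$ with $\gamma(1+a)>1+\sigma$ and let $m=\lfloor n^a\rfloor$. Call
$y\in[n+m,2n)$ {\em receptive} if $|D^-(y)\cap(y-m,y]|\ge m^\gamma$. These events are $m$-dependent,
and by Lemma \ref{growth} they have probability at least $\theta-o(1)$. By Chebyshev's inequality
there are at least $(\theta-\delta)n$ receptive vertices, except with probability $O(m/n)$.
Given $G[0,n)$ and $G[n,2n)$ with $V_n\ge n^\gamma$, a receptive vertex lies outside $D$ with
probability at most $\exp(-cn^\gamma m^\gamma n^{-1-\sigma})$. Apply a union bound and the
Borel--Cantelli lemma. \qed

\subsection{The case $s=2$}
We have no a priori rate for the tail of a finite cluster. We therefore express all errors through
\[
\kappa(r):=r^{-1}\,\E[\xi+1;\ \xi<r],\qquad\text{which satisfies}\quad
\kappa(r)\to0,\quad \sum_{j\ge0}\kappa(2^j)\le2 .
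\]
The next lemma says that a cluster is not much more likely to be sparse than to die.

\begin{lemma}\label{thin}
There is $\delta_0>0$ with the following property. For each integer $K\ge3$, each even $r$ and each
interval $Q\subset[2r,Kr)$ of $r$ integers,
\[
\P(\xi\ge Kr,\ |D\cap Q|\le\delta_0r)\le c_K\,\kappa(Kr).
\]
\end{lemma}
\begin{proof}
Choose $B\ge1$ with $\bar J_k\le B/k$, and let $\delta_0=1/(8B)$. Call $t$ in the right half of $Q$
{\em quiet} if $|D\cap(t-k,t]|\le k/(2B)$ for all $1\le k\le r/2$. Working from right to left, we
can cover the points that are not quiet by disjoint subintervals of $Q$ in which $D$ has density
above $1/(2B)$. So if $|D\cap Q|\le\delta_0r$, there are at least $r/4$ quiet points.

Let $E_{t,u}\in\FF_t$ be the event that $t$ is quiet and $u=\max(D\cap[0,t])$. On this event,
vertices of $D$ outside $(t-r/2,t]$ contribute at most $2BK$ to $X_t$. Summation by parts for the
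other vertices gives
\[
X_t\le 2BK+\tfrac12+\tfrac12\log^+\frac r{t-u+1}.
\]
If $u<r$ we also have $X_t\le B(u+1)/r$. Let $x_{t,u}$ be the second bound if $u<r$ and the first
otherwise. For each $u$, summing over the $t\ge u$ in $Q$, we get
$\sum_t(e^{x_{t,u}}-1)\le c_K(u+1)$. Moreover
\[
\P(E_{t,u},\ \xi>t)=\E\big[(e^{X_t}-1)e^{-X_t};E_{t,u}\big]\le(e^{x_{t,u}}-1)\,\P(\xi=u).
\]
So the expected number of quiet points on $\{\xi\ge Kr\}$ is at most $c_K\E[\xi+1;\xi<Kr]$.
Now use Markov's inequality.
\end{proof}

\begin{lemma}\label{two}
$\P(0\in R^+,\ N\in R^-,\ 0\not\leadsto N)\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{thin} there is $\delta>0$ such that $|D\cap[1,N/2]|\ge2\delta N$ with probability at
least $\theta-o(1)$. In that case $|D\cap[1,t]|-\delta t$ has more than $\delta N$ record times
in $[1,N/2]$. Let $t$ be the first record time in $[\delta N,N/2]$. It is a stopping time, and
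$|D\cap(t-k,t]|\ge\delta k$ for all $k\le t$. Summing by parts, for $t<v\le N$,
\[
\sum_{u\in D,\ u\le t}J_{v-u}\ge c\sum_{u=1}^t(v-u)^{-2}\ge c'\bar J_{v-t}.
\]
Given $\FF_t$, the sum of $\bar J_{v-t}$ over $v\in D^-(N)\cap(t,N]$ is distributed as
$X_{N-t-1}$. So the conditional probability that no edge joins $D\cap[0,t]$ to $D^-(N)\cap(t,N]$
is at most $\sup_{j\ge N/2-1}\E e^{-c'X_j}$. By \eqref{press} this is at most $1-\theta+o(1)$.
Thus $\P(0\leadsto N)\ge\theta^2-o(1)$.

On the other hand, $\P(0\in R^+,N\in R^-)\to\theta^2$ by mixing. The part of $\{0\leadsto N\}$
outside this event has probability at most $2\P(N\le\xi<\infty)\to0$.
\end{proof}

For $0<\delta<\theta$, call $x$ {\em $(r,\delta)$-full} if every interval of $r$ integers in
$[x+r,x+4r)$ contains at least $(\theta-\delta)r$ points of $D^+(x)$. Put
\[
\psi_\delta(r)=\P\big(\xi\ge4r,\ 0\text{ is not $(r,\delta)$-full}\big).
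\]
Lemma \ref{two} and the ergodic theorem for $R^-$ give $\psi_\delta(r)\to0$. By the Borel--Cantelli
lemma, the following improvement proves \eqref{aim} for $s=2$.

\begin{lemma}\label{full}
$\sum_j\psi_\delta(2^j)<\infty$.
\end{lemma}
\begin{proof}
Fix a power of two $K\ge18/\delta$. For even $r$ let $Q_i=[ir,(i+1)r)$, $K-2\le i\le4K-3$.
In each $Q_i$ run the following procedure. Test the first vertex $w$ of $D\cap Q_i$. If
$\xi(w)\ge4r$, stop and put $w_i=w$. Otherwise test the first vertex of $D\cap Q_i$ beyond
$w+\xi(w)$, and so on.

The event that $w$ is tested lies in $\GG_{w-1}$, so it is independent of $G[w,\infty)$. Each test
succeeds with probability at least $\theta$. Hence the expected number of tests, given
$\GG_{ir-1}$, is at most $1/\theta$.

If $w_i$ does not exist, then the intervals $[w,w+\xi(w)]$ of the failed tests cover $D\cap Q_i$.
Their expected total size is at most $4r\kappa(4r)/\theta$. By Markov's inequality and Lemma
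\ref{thin},
\[
\P(\xi\ge4Kr,\ \text{some $w_i$ does not exist})\le c_K\big(\kappa(4r)+\kappa(4Kr)\big).
\]
Let $E_i(\delta)$ be the event that $w_i$ exists and is not $(r,\delta)$-full. It lies in
$\GG_{(i+5)r-1}$, and $\P(E_i(\delta)\mid\GG_{ir-1})\le\psi_\delta(r)/\theta$. So
\[
\P\big(E_i(\delta)\cap E_j(\delta/2)\big)\le\theta^{-2}\psi_\delta(r)\psi_{\delta/2}(r),
\qquad |i-j|\ge5 .
\]

Suppose that all $w_i$ exist and none of these intersections occurs. Cut an interval of $Kr$
integers in $[Kr,4Kr)$ into $K$ equal pieces. A piece starting in $[(i+2)r,(i+3)r)$ lies in
$[w_i+r,w_i+4r)$. If no $E_i(\delta)$ occurs, each piece has at least $(\theta-\delta)r$ points of
$D$. Otherwise all but nine pieces have at least $(\theta-\delta/2)r$ points. In both cases $0$ is
$(Kr,\delta)$-full. Therefore
\[
\psi_\delta(Kr)\le c_K\big(\kappa(4r)+\kappa(4Kr)\big)+c_K\,\psi_{\delta/2}(r)\,\psi_\delta(r).
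\]
For large $r$ the last term is at most $\psi_\delta(r)/2$. Sum over powers of two.
\end{proof}

\subsection{Linear growth}
\begin{theorem}\label{linear}
Under {\sf [H1]} and {\sf [H2]}, $C>0$ if and only if $\theta>0$.
\end{theorem}
\begin{proof}
One direction is in Theorem \ref{pivots}. Let $\theta>0$. For each $M$, a vertex $y\ge M$ of
$D\setminus R^-$ has a finite set $D^-(y)$ of diameter at least $M$. Such vertices have density
$\P(M\le\xi<\infty)$, so $D\setminus R^-$ has density zero. Together with \eqref{aim}, this shows
that $R^-\setminus D$ has density zero in $[0,\infty)$, a.s.\ on $\{0\in R^+\}$.

Call $x$ {\em regular} if, for all $n\ge N$,
\[
|(R^-\setminus D^+(x))\cap[x,x+n]|\le\tfrac14\theta^2n,\qquad
|(R^+\setminus D^-(x))\cap[x-n,x]|\le\tfrac14\theta^2n,
\]
and $|R^+\cap R^-\cap[x,x+n]|>\frac12\theta^2n$. For large $N$ the regular vertices have positive
density. If $x$ and $y\ge x+N$ are regular, then some vertex of $R^+\cap R^-\cap[x,y]$ lies in both
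$D^+(x)$ and $D^-(y)$, so $x\leadsto y$. Hence one path visits every $N$th regular vertex, and $C>0$.
\end{proof}

\section{Bridges}\label{brid}
From here until the end of Section \ref{slabs} we assume $C>0$ and {\sf [H3]}. We study the effect
of an arbitrary configuration in a block. For even $r$ put
\[
U=(-7r,7r),\qquad H^-=(-\infty,-7r],\qquad H^+=[7r,\infty).
\]
Write $\P_U$ for probability conditional on $G(U)$. In this section, limits are taken as $r\to\infty$
and are uniform in $G(U)$.

A {\em bridge} is a pair $(u,v)\in H^-\times H^+$ joined by a path whose interior vertices, if any,
lie in $U$. Its {\em span} is $v-u$. Under $\P_U$, the set of bridges and the graphs $G(H^-)$ and
$G(H^+)$ are independent, and the two graphs have their unconditional laws. Let
\[
\ell=\min\{v-u:\ (u,v)\text{ is a bridge},\ u\in R^-,\ v\in R^+\}.
\]

\begin{lemma}\label{span}
If $\beta=\infty$ then $\P_U(\ell>16r)\to0$. If $\beta<\infty$ then, for $b\ge a\ge30$,
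\[
\P_U(\ell>br)=\big(1+O(1/a)\big)(a/b)^\alpha\,\P_U(\ell>ar)+o(1).
\]
The constant in $O(1/a)$ depends only on $(p_k)$, and $o(1)$ is locally uniform in $a,b$.
In both cases $\ell/r$ is tight as $r\to\infty$.
\end{lemma}
\begin{proof}
There are about $\theta^2r^2$ pairs $u\in R^-\cap(-8r,-7r]$, $v\in R^+\cap[7r,8r)$. This gives
the first claim. For the second, let $E$ be the event that $\ell>ar$ and that no edge with span in
$(ar,br]$ joins $R^-\cap H^-$ to $R^+\cap H^+$. Given $G(H^\pm)$, the two requirements are
independent. By the ergodic theorem on the two half-lines, the conditional probability of the second
converges in probability to
\[
\exp\Big(-\beta\theta^2\int_a^b\frac{x-14}{x^2}\,dx\Big)=\big(1+O(1/a)\big)(a/b)^\alpha .
\]
Let $E'$ be the event that no edge of span at least $(a-14)r/2$ has exactly one endpoint in $U$.
Then $\P_U(E')\ge1-c/a$ and $E\cap E'\subset\{\ell>br\}\subset E$. Both $E$ and $E'$ are
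decreasing, so Harris' inequality gives $\P_U(E\cap E')\ge(1-c/a)\P_U(E)$.
\end{proof}

Let $\tau_*$ and $Y_*$ be the length and the deficit of the cycle $G[\Gamma_0,\Gamma_1]$.

\begin{lemma}\label{struct}
There is a constant $c_0$ such that, for each fixed $N$, the following hold with $\P_U$-probability
tending to one.
\begin{itemize}
\item[(a)] Every interval of $r$ integers in $[-Nr,Nr]\setminus(-\ell-c_0r,\ell+c_0r)$ meets $\SS$.
\item[(b)] $\tau_*\le2\ell+c_0r$ and $|Y_*/C-\ell|\le c_0r$.
\item[(c)] If $\ell>c_0r$ then $U\cap\SS=\varnothing$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\ell/r$ is tight and $N$ may be increased, it is enough to work on the event
$\ell\le(N-20/C)r$. Put $m=\lfloor\sqrt r\rfloor$. With probability tending to one, we have the
following four properties and their reflections.
\begin{enumerate}
\item $|L[a,b]-C(b-a)|\le r$ for all $[a,b]\subset[7r,Nr]$.
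\item Every interval of $r/2$ integers in $[7r,Nr]$ contains more than $m$ pivots of $H^+$.
\item Fewer than $r/2$ vertices of $[7r,Nr]\setminus R^+_m$ start a path of length $r/2$.
\item There is a bridge $(u,v)\in R^-_m\times R^+_m$ of span at most $\ell+r$.
\end{enumerate}
The first three depend only on $G(H^+)$, so they can be checked without conditioning. The first
follows from $L[0,n]/n\to C$, applied on a fine finite grid of endpoints. The second follows from
the ergodic theorem, since points of $\SS\cap H^+$ are pivots of $H^+$. The third follows from Lemma
\ref{loss} and Markov's inequality.

For the fourth, fix an integer $j\le N$ and consider bridges of span at most $jr$. The left ends of
those ending in $R^+$ form a set independent of $G(H^-)$. If $\ell\le jr$, this set meets $R^-$.
By Lemma \ref{loss} it then meets $R^-_m$, except with probability $o(1)$. Now apply Lemma \ref{loss}
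to the right ends of the bridges starting in $R^-_m$, a set independent of $G(H^+)$. A union bound
over $j$ gives property 4. The rest of the proof is deterministic.

Let $y$ be a pivot of $H^+$ with $\ell+19r/C\le y\le Nr$. We claim that $y\in\SS$. We must show that,
for $a<7r$, every longest path $\pi$ of $G[a,y]$ ends at $y$. With $L[a,-7r]:=0$ for $a\in U$, we have
\begin{equation}\label{low}
L[a,y]\ge L[a,-7r]+C(y-\ell)-4r .
\end{equation}
Indeed, if $a\le u$ then $L[a,y]\ge L[a,u]+1+L[v,y]-2m$ and $L[a,-7r]\le L[a,u]+1+L[u,-7r]$.
If $a>u$ then $L[a,y]\ge L[v,y]$ and $L[a,-7r]\le L[u,-7r]$. In both cases properties 1 and 4 give
\eqref{low}.

By \eqref{low}, $\pi$ has at least $C(y-\ell)-18r\ge r$ vertices in $H^+$. By property 3, one of the
first $r/2$ of them, say $v'$, lies in $R^+_m$. The part of $\pi$ from $v'$ on therefore has length at
least $L[v',y]-m$. Since $y-v'\ge r/2$, property 2 and Lemma \ref{det}(i) show that it visits a pivot
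$y'$ of $H^+$. From $y'$ on it is a longest path of $G[y',y]$, and so it ends at $y$. This proves the
claim. With property 2 and symmetry, it gives (a) and the bound on $\tau_*$.

Take $x,y\in\SS\cap[-Nr,Nr]$ with $-x,y\ge\ell+19r/C$. A longest path of $G[x,y]$ runs from $x$ to
$y$. It thus uses a bridge in $R^-\times R^+$, of span at least $\ell$, and crosses that bridge in at
most $14r$ steps. This, together with properties 1 and 4, gives
\begin{equation}\label{def}
C\ell-16r\le C(y-x)-L[x,y]\le C\ell+4r .
\end{equation}
If $U$ meets $\SS$, then $L[x,y]\ge L[x,-7r]+L[7r,y]\ge C(y-x)-16r$, so $C\ell\le32r$. This proves (c).
It also proves (b) in this case, as $|Y_*|\le\tau_*$. If $U$ misses $\SS$, then by additivity and
property 1 the middle term of \eqref{def} is within $2r$ of $Y_*$. This proves (b).
\end{proof}

\section{The tail of a cycle}\label{tails}
Put $F(t)=\P^\circ(Y>Ct)$.

\begin{theorem}\label{tail}
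Assume {\sf [H1]}, {\sf [H3]} and $C>0$. If $\beta=\infty$, then $\tau$ has all moments.
If $\beta<\infty$, then $F$ is regularly varying with index $-\alpha=-\beta\theta^2$, and
\[
\P^\circ(\tau>t)=O(F(t)),\qquad \P^\circ(Y<-t)=o(F(t)).
\]
In particular $\alpha\ge1$.
\end{theorem}
\begin{proof}
{\em Step 1: bad cells.} Call $x$ an {\em $r$-pivot} if it is a pivot of $[x-2r,x+2r]$. The cell
$Q_i=[ir,(i+1)r)$ is {\em bad} if it has no $r$-pivot. Let $g(r)$ be the probability of this event.
Since $\lambda>0$, we have $g(r)\to0$. The states of $Q_i$ and $Q_j$ are independent if $|i-j|\ge5$.

Two $r$-pivots at distance at most $2r$ are linked. By Lemma \ref{det}(ii), a cycle of length greater
than $2r$ must therefore have two consecutive $r$-pivots more than $2r$ apart. So it contains a bad cell.
Count such cycles by their first bad cell. For any set $E$ of cycles of length greater than $2r$,
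\begin{equation}\label{count}
\lambda r\,\P^\circ(E)=\P\big(Q_0\text{ is the first bad cell in }[\Gamma_0,\Gamma_1],\
G[\Gamma_0,\Gamma_1]\in E\big)\le g(r).
\end{equation}

Let $O$ be the event that $Q_0$ is bad and $Q_{-4},\dots,Q_{-1}$ are not. It is determined by $G(U)$.
Put $h_r(a)=\P(O,\ \ell>ar)\le g(r)$. Fix a large $a_0\ge\max(30,2c_0)$. If $\beta<\infty$, Lemma
\ref{span} gives, for $b\ge a\ge a_0$,
\begin{equation}\label{ratio}
h_r(b)=\big(1+O(1/a)\big)(a/b)^\alpha h_r(a)+o(g(r)),
\end{equation}
where the first factor lies in $[\frac12,2]$. If $\beta=\infty$, it gives $h_r(a_0)=o(g(r))$.
Next, for $a\ge a_0$,
\begin{equation}\label{sand}
h_r(a+c_0)-o(g(r))\le\lambda rF(ar)\le h_r(a-c_0)+o(g(r)).
\end{equation}
To see this, use \eqref{count} and Lemma \ref{struct}, whose conclusions fail together with $Q_0$ being
bad with probability $o(g(r))$. For the upper bound, $Y_*>Car$ gives $\ell>(a-c_0)r$. Then $U$ lies
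inside the cycle, so if $Q_0$ is its first bad cell, $O$ occurs. For the lower bound,
$\ell>(a+c_0)r$ gives $Y_*>Car$. On $O$, the cell $Q_0$ is then the first bad cell unless the cycle
contains a bad $Q_i$ with $i\le-5$. For each $N$, this exception has probability at most
$Ng(r)^2+\P(O,\tau_*>Nr)$. Hence it has probability $o(g(r))$, by the tightness of $\tau_*/r$ under
$\P_U$. The errors in \eqref{ratio} and \eqref{sand} are locally uniform in $a$ and $b$.

{\em Step 2: change of scale.} Fix an even integer $K\ge2(a_0+c_0)+4$. Suppose that $[0,Kr)$ has no
$Kr$-pivot. By Lemma \ref{det}(ii), some $Q_i\subset[-2Kr,3Kr)$ is bad. Except with probability
$O(g(r)^2)$, the translate of $O$ occurs at the first bad cell among $Q_{i-4},\dots,Q_i$. Centre $U$ at
the left end of that cell. If $\ell\le a_0r$ and Lemma \ref{struct}(a) holds there, then $[0,Kr)$ meets
$\SS$, a contradiction. Hence, with $c_1=5K+4$,
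\begin{equation}\label{up}
g(Kr)\le c_1h_r(a_0)+o(g(r)).
\end{equation}
If $\beta=\infty$, this says that $g(Kr)=o(g(r))$. Then $g(K^n)$ decays faster than every power of
$K^n$, and \eqref{count} shows that $\tau$ has all moments. From now on let $\beta<\infty$.

{\em Step 3: the errors are negligible.} We first show that $g(r)\ge cr^{-2\beta}$. With probability at
least $cr^{-2\beta}$, no edge of span at most $4r$ goes from $(-\infty,r/2)$ to $[r/2,\infty)$.
Independently, with probability tending to one, $|L[a,b]-C(b-a)|\le Cr/4$ for all intervals in
$[-2r,3r]$ that lie on one side of this cut. Then, for $0\le x<r/2$, paths from $x$ in $G[x,x+2r]$ have
length at most $3Cr/4$, while $L[r/2,x+2r]\ge5Cr/4$. The right half of $Q_0$ is treated symmetrically,
so $Q_0$ is bad.

For $r=K^n$ write $g_n=g(r)$ and $\hat h_n=h_r(a_0)$. By \eqref{up}, $g_{n+1}=O(g_n)$. Apply
\eqref{sand} to $F((a_0+c_0)Kr)$ at both scales $r$ and $Kr$, and then use \eqref{ratio}. This gives
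a constant $c_2>0$ with
\begin{equation}\label{down}
\hat h_{n+1}\ge c_2\hat h_n-o(g_n).
\end{equation}
If $\hat h_n/g_n\to0$, then \eqref{up} gives $g_{n+1}/g_n\to0$, contradicting the lower bound on $g$.
So there is $\eta\in(0,c_2/(4c_1))$ such that $\hat h_n\ge\eta g_n$ infinitely often. For any large
such $n$, \eqref{up} and \eqref{down} give $g_{n+1}\le2c_1\hat h_n$ and
$\hat h_{n+1}\ge c_2\hat h_n/2$, whence $\hat h_{n+1}\ge\eta g_{n+1}$. Therefore
\begin{equation}\label{comp}
\hat h_n\ge\eta g_n\quad\text{for all large }n .
\end{equation}

{\em Step 4: conclusion.} Fix $b>1$ and $A\ge2a_0$. Write each large $t$ as $ar$ with $r=K^n$ and
$A\le a<KA$. By \eqref{comp} and \eqref{ratio}, the errors $o(g(r))$ are now relative errors $o(1)$.
So \eqref{ratio} and \eqref{sand} give
\[
\frac{F(bt)}{F(t)}=b^{-\alpha}\big(1+O(1/A)\big)+o(1).
\]
Letting $A\to\infty$ proves regular variation. By \eqref{count} and \eqref{comp},
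$\P^\circ(\tau>2r)=O(F(a_0r))$ for $r=K^n$. This gives the bound on the tail of $\tau$. By Lemma
\ref{cycles}, for any $M$,
\[
\P^\circ(Y<-t)\le\P^\circ(\tau>Mt)+\sum_{t\le n\le Mt}\P\big(L[0,n]>(C+1/M)n\big).
\]
The sum is exponentially small by \eqref{ld}, and the first term is at most $cM^{-\alpha}F(t)$ for
large $t$. So the left side is $o(F(t))$. Finally, $\E^\circ|Y|<\infty$ forces $\alpha\ge1$.
\end{proof}

\section{Limit theorem for the maximum length}\label{lims}
Let $Z$ be the L\'evy process without positive jumps for which $\log\E e^{uZ(1)}$, $u>0$, equals
\[
u^2/2\ \ \text{if }\alpha\ge2,\qquad u^\alpha\ \ \text{if }1<\alpha<2,\qquad
u\log u\ \ \text{if }\alpha=1 .
\]

\begin{theorem}\label{limit}
Assume {\sf [H1]}, {\sf [H3]} and $C>0$. (Under {\sf [H2]}, the last condition means $\theta>0$.)
There are constants $C_n\to C$ and a sequence $a_n=o(n)$, regularly varying with index
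$1/\min(\alpha,2)$, such that
\[
\Big(\frac{L[0,nt]-C_nnt}{a_n},\ t\ge0\Big)\Rightarrow Z
\]
in the sense of finite-dimensional distributions. If $\alpha>1$, then $C_n=C$. If $\alpha\ge2$, the
convergence holds weakly for the topology of locally uniform convergence. If $\alpha>2$, then
$a_n=(n\lambda\E^\circ Y^2)^{1/2}$.
\end{theorem}
\begin{proof}
Let $(\tau_i,Y_i)$, $i\ge1$, belong to the cycles after $\Gamma_1$. By Theorem \ref{tail}, $-Y$ is in the
domain of attraction of $Z(1)$. The functional limit theorem for i.i.d.\ sums \cite[Ch.~4]{WH} gives
$a_n$ as stated, and constants $b_n$, such that
\[
a_n^{-1}\sum_{i\le\lambda nt}(-Y_i-b_n)\Rightarrow Z(t)
\]
in the $J_1$ topology. Since $\E^\circ Y=0$, we have $b_n=0$ if $\alpha>1$, and $b_n\to0$ if $\alpha=1$.
The bound on the tail of $\tau$ gives, for fixed $N$,
\begin{equation}\label{max}
\max_{i\le Nn}\tau_i=O_\P(a_n),\qquad\text{and}\quad\max_{i\le Nn}\tau_i=o_\P(a_n)\ \text{ if }\alpha\ge2 .
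\end{equation}
Put $\mu_n=\E^\circ[\tau;\tau\le a_n]$ and $C_n=C+b_n/\mu_n$. By additivity,
\[
L[\Gamma_1,\Gamma_{k+1}]-C_n(\Gamma_{k+1}-\Gamma_1)
=\sum_{i\le k}(-Y_i-b_n)-\frac{b_n}{\mu_n}\sum_{i\le k}(\tau_i-\mu_n).
\]
The last term is present only if $\alpha=1$. In that case $nF(a_n)$ is bounded, so
$n\P^\circ(\tau>a_n)=O(1)$ and $n\E^\circ[\tau^2;\tau\le a_n]=O(a_n^2)$. By Kolmogorov's inequality and
\eqref{max}, the last sum is $O_\P(a_n)$ uniformly in $k\le Nn$. As $b_n\to0$, the term is negligible.

Let $\Gamma(t)$ be the last point of $\SS$ not exceeding $t$, and put
\[
W_n(t)=a_n^{-1}\big(L[\Gamma_1,\Gamma(nt)]-C_n(\Gamma(nt)-\Gamma_1)\big),
\]
with $W_n(t)=0$ if $nt<\Gamma_1$. Since $\Gamma_k/k\to1/\lambda$, a random time change
\cite[Ch.~13]{WH} gives
\begin{equation}\label{W}
W_n\Rightarrow Z\quad\text{in the $J_1$ topology}.
\end{equation}
Finally, $L[0,nt]-C_nnt$ differs from $a_nW_n(t)$ by at most a constant times
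$\Gamma_1+nt-\Gamma(nt)$. For fixed $t$ this is tight, by stationarity. If $\alpha\ge2$ it is
$o_\P(a_n)$ locally uniformly in $t$, by \eqref{max}.
\end{proof}

\section{Directed slab graph}\label{slabs}
Let $(I,\preceq)$ be a finite partially ordered set with a least and a greatest element. On
$\Z\times I$, join distinct vertices $(x,i)$ and $(y,j)$ with $x\le y$ and $i\preceq j$ independently,
with probability $r_{y-x,i,j}$. Assume that
\begin{itemize}
\item[{\sf [H4]}] $r_{k,i,i}=p_k$, and whenever $j$ covers $i$ there is $k\ge0$ with $r_{k,i,j}>0$.
\end{itemize}
Let $L^I_n$ be the maximum length of a path in $[0,n]\times I$. For independent copies $Z^i$, $i\in I$,
of $Z$, define
\[
Z^I(t)=\max_{\iota_1\prec\dots\prec\iota_d}\ \sup_{0=t_0\le t_1\le\dots\le t_d=t}\
\sum_{k=1}^d\big[Z^{\iota_k}(t_k)-Z^{\iota_k}(t_{k-1})\big],
\]
where the maximum is over the maximal chains of $I$.

\begin{theorem}\label{slab}
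Under {\sf [H4]} and the assumptions of Theorem \ref{limit}, and with the same constants,
\[
\Big(\frac{L^I_{nt}-C_nnt}{a_n},\ t\ge0\Big)\Rightarrow Z^I
\]
in the sense of finite-dimensional distributions. If $\alpha\ge2$, the convergence holds weakly for
the topology of locally uniform convergence.
\end{theorem}
\begin{proof}
The rows are independent line models, whose quantities we mark with a superscript. Put
$f^i_n(u,v)=a_n^{-1}(L^i[nu,nv]-C_nn(v-u))$. We bound the normalised length from both sides, up to
$o_\P(1)$, by functionals of $(W^i_n)_{i\in I}$. To compare these functionals we may assume, by
\eqref{W} and Skorokhod's representation, that $W^i_n\to Z^i$ a.s.

{\em Lower bound.} If $j$ covers $i$, then edges from a point of $\SS^i$ to a point of $\SS^j$ occur with
positive density, by {\sf [H4]} and ergodicity. So a path can change rows within a tight distance of
any prescribed position, and it can follow longest paths of the rows between such changes. Hence, for a
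fixed chain and fixed times $t_k$, the normalised length is at least
\[
\sum_kf^{\iota_k}_n(t_{k-1},t_k)-o_\P(1)
=\sum_k\big[W^{\iota_k}_n(t_k)-W^{\iota_k}_n(t_{k-1})\big]-o_\P(1).
\]
Maximise over chains and over times in a finite grid that includes $0$ and $t$. Let $n\to\infty$ and
then refine the grid. By right-continuity the result is $Z^I(t)$.

{\em Upper bound.} The rows visited by a path lie in a maximal chain, and fewer than $|I|$ of its edges
change rows. So the normalised length is at most the supremum of $\sum_kf_n^{\iota_k}(t_{k-1},t_k)$
over chains and times, plus $o(1)$.

Let $nu'$ be the first positive point of $\SS^i$ in $[nu,nv]$, with $u'=v$ if there is none. By
\eqref{max}, $u'-u=o_\P(1)$ uniformly, and the incomplete cycles at the two ends of $[nu,nv]$ have length
$O_\P(a_n)$. By \eqref{ld}, with probability tending to one, every $[a,b]\subset[0,nt]$ satisfies
$L^i[a,b]\le(C+\epsilon)(b-a)+\log^2n$. Therefore, uniformly in $u\le v\le t$,
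\[
f^i_n(u,v)\le W^i_n(v)-W^i_n(u')+o_\P(1).
\]
Take a subsequence along which the maximising chain is constant and the times converge. The $Z^i$ have no
positive jumps, so the upper limit of the bound is at most
\[
\sum_{k:\ t_{k-1}<t_k}\big[Z^{\iota_k}(t_k-)-Z^{\iota_k}(t_{k-1})\big].
\]
Almost surely no two of the $Z^i$ jump together, and none jumps at $t$. If a row in this sum jumps at its
final time $t_k$, move all the times equal to $t_k$ slightly to the left. This shows that the sum is at
most $Z^I(t)$.

If $\alpha\ge2$, the $Z^i$ are continuous and $f^i_n(u,v)=W^i_n(v)-W^i_n(u)+o_\P(1)$ uniformly. Both
bounds, and the approximation by grids, are then locally uniform in $t$.
\end{proof}

When $I$ is totally ordered and $\alpha\ge2$, the variable $Z^I(1)$ has the law of the largest eigenvalue
of an $|I|\times|I|$ GUE matrix \cite{BAR,GTW}. So, for $p_k$ of order $k^{-s}$ with $s<2$, the GUE limit of
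\cite{DFK} holds whenever a single row percolates.

\section{Connection to long-range percolation}
The inequality $\alpha\ge1$ in Theorem \ref{tail} is the oriented form of the Aizenman--Newman inequality
\cite{AN}. To see that the stable case occurs, take
\begin{equation}\label{ex}
p_1=p\in(0,1),\qquad p_k=1-e^{-\beta/k^2},\quad k\ge2 .
\end{equation}
Marchetti, Sidoravicius and Vares \cite{MSV} proved that $\theta>0$ if $\beta>1$ and $p$ is close enough to
$1$.

\begin{corollary}
In the model \eqref{ex} with $1<\beta\le3/2$, there is $p_c\in(0,1)$ such that $C=0$ for $p<p_c$ and $C>0$
for $p\ge p_c$. Thus $C$ jumps at $p_c$. For every $p\ge p_c$ the longest path has non-Gaussian stable
fluctuations, of index $\beta\theta^2\in[1,3/2]$.
\end{corollary}
\begin{proof}
Let $p_c=\inf\{p:\theta>0\}$. Then $p_c<1$ by \cite{MSV}, and $p_c>0$ because $\sum_{k\ge2}p_k<1$.
For $p>p_c$, Theorems \ref{linear} and \ref{tail} give $\theta\ge\beta^{-1/2}$. The function
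$\theta=\inf_r\P(\xi\ge r)$ is upper semicontinuous in $p$, so this bound also holds at $p_c$. Apply
Theorems \ref{linear} and \ref{limit}.
\end{proof}

We have not identified the slowly varying factor in $a_n$ when $\alpha\le2$. Our slabs also have fixed width.
For growing width and constant edge probability, Tracy--Widom limits were obtained in \cite{KT}.

\end{document}
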